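# Weber–Fechner laws from the force induced by a driven network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonequilibrium response theory explains how a stimulus that changes time-symmetric reactivities produces a displacement, but the logarithm of Fechner's law has had to be added to it as a hypothesis. We derive the logarithm. The stimulus $I$ enters linearly in the reactivities of an arbitrary finite Markov network, which loads a spring through one output channel. Outside a set of stimuli whose logarithmic size is bounded independently of all rates, the induced force is close to $m\log I$ plus a constant, with $m$ an integer, and the noise does not depend on $I$. Both Fechner's and Weber's law follow, for a shift in position and for the velocity of a slow rotor. The mechanism is asymptotically optimal. Any finite Markov jump process with linear coupling needs $L\log(1/\delta)/2\pi^2$ stimulated transitions, to leading order, to produce a logarithm with slope accuracy $\delta$ over a range $e^L$, and the spring attains that number.

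## I. Introduction

Fechner's law states that the perceived intensity $I_p$ of a stimulus $I$ grows as $K\log(I/I_0)$. Weber's law states that the smallest detectable increment is a fixed fraction of $I$ [1]. The first concerns a mean and the second a signal-to-noise ratio, so a physical derivation of both must control fluctuations as well as averages. It should also say when the logarithm gives way to Stevens' power law [2].

Several specific mechanisms give one of these laws. Examples are interfacial charge transport [3], arrays of excitable cells [4], allosteric proteins with feedback [5] and bounded accumulation of evidence [6]. A general framework was proposed by Maes [7]. There, perception is a displacement or current in a driven Markov jump process, and the stimulus changes only the time-symmetric reactivities. Response theory makes the displacement proportional to the excess reactivity $b(I)$.

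That argument is of first order in the coupling, is taken at infinite driving, and leaves out the noise of the readout. Above all, the relation $b(I)\propto\log I$ remains a hypothesis, supported in [7] by heuristics on chemical potentials and digital coding.

We keep this framework and drop the hypothesis, taking reactivities that are *linear* in $I$. What we change is the readout: the network works against a Hookean spring. The spring then measures the force that stalls the output, and this force is a logarithm of stationary probabilities.

The idea has precedents. The Goldman–Hodgkin–Katz potential is the logarithm of a ratio of expressions linear in membrane permeabilities [8], and our two-state example has that form. The stall force of a single channel is the effective affinity of Polettini and Esposito [9], and a fluctuation–dissipation relation holds at stalling [10]. Logarithmic sensitivities of Markov networks are bounded by network size [11] and are given by spanning-tree exponents when rates are suitably separated [12]. Replacing polynomials by their dominant monomials is standard in tropical analyses of reaction networks [13].

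This paper adds the following.

1) For every finite network, at every driving and stimulus strength, the readout obeys Fechner's and Weber's laws in explicit windows of $\log I$, with an integer Fechner constant. No rates are tuned. The windows carry the whole response up to an amount that does not depend on the rates.

2) The same laws hold for the current of a slow rotor, including its thermal noise and its back-reaction on the network.

3) A lower bound for all finite Markov jump processes with linear coupling shows that the mechanism is asymptotically optimal.

4) For an arbitrary integer-valued displacement, the stall force still has nearly quantized logarithmic slopes, now rational.

Section II treats two simple models. Section III gives the general statements, each followed by its proof, and ends with the limitations. Energies are in units of $k_BT$, and $u=\log I$.

## II. Perceived stimulus from a loaded spring

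### A. One bit

Two states $\alpha,\beta$ are joined by a basal and a stimulated channel, with rates

$$
\begin{aligned}
\text{basal:}&\quad k(\beta,\alpha)=a\,e^{-\varepsilon/4}, & k(\alpha,\beta)&=a\,e^{\varepsilon/4},\\
\text{stimulated:}&\quad k(\beta,\alpha)=bI\,e^{\varepsilon/4}, & k(\alpha,\beta)&=bI\,e^{-\varepsilon/4}.
\end{aligned}\tag{1}
$$

The cycle through both channels has affinity $\varepsilon>0$ for every $I$. Let $p_I$ be the stationary law of the bit, and put $v=\log(bI/a)$. Then

$$
f:=\log\frac{p_I(\alpha)}{p_I(\beta)}=\log\frac{1+e^{v+\varepsilon/2}}{e^{\varepsilon/2}+e^{v}} .\tag{2}
$$

Its slope $f'=df/du$ satisfies

$$
f'=\frac1{1+e^{-v-\varepsilon/2}}-\frac1{1+e^{-v+\varepsilon/2}},\qquad 0<1-f'\le 2e^{-\varepsilon/2}\cosh v .\tag{3}
$$

For $\varepsilon=20$, roughly the free energy of ATP hydrolysis, the slope is within 5% of one over six decades of $I$.

To read out $f$, add an integer coordinate $n$ with energy $E(n)$. It changes only through an output channel $(\alpha,n)\rightleftarrows(\beta,n+1)$, with forward and backward rates

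$$
k_\pm=\frac{\xi}{1+e^{\pm[E(n+1)-E(n)]}},\qquad \xi>0 .\tag{4}
$$

The joint stationary law is exactly

$$
\pi(x,n)=p_I(x)\,\frac{e^{fn-E(n)}}{Z(f)},\qquad Z(f)=\sum_n e^{fn-E(n)} .\tag{5}
$$

Indeed, the channels (1) preserve $p_I$ at each fixed $n$, and the two fluxes through each output channel cancel because $k_+/k_-=e^{E(n)-E(n+1)}$.

Now take a Hookean spring, $E(n)=\kappa n^2/2$ with $0<\kappa\le1$. Poisson summation gives

$$
Z(f)=\sqrt{2\pi/\kappa}\;e^{f^2/2\kappa}\,\vartheta(f/\kappa),\qquad
\vartheta(y)=1+2\sum_{j\ge1}\eta^{j^2}\cos 2\pi jy,
$$

where $\eta=e^{-2\pi^2/\kappa}<3\cdot10^{-9}$. Termwise differentiation gives $|(\log\vartheta)'|\le13\eta$ and $|(\log\vartheta)''|\le80\eta$. Therefore

$$
|\kappa\langle n\rangle-f|\le13\eta,\qquad |\kappa\operatorname{Var}n-1|\le 80\eta/\kappa<3\cdot10^{-7}.\tag{6}
$$

We identify the perceived stimulus with the mean tension, $I_p=\kappa\langle n\rangle$. By (3) and (6) it is logarithmic in $I$ over a range of order $e^{\varepsilon}$, and its noise is constant.

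### B. A chain of bits

Next take states $\beta=x_0,x_1,\dots,x_r=\alpha$, with each neighboring pair joined as in (1). The net flux between neighbors vanishes, so $f$ is a sum of $r$ terms of the form (2).

If the bits are identical, the slope is close to $r$ in a single window. If $\varepsilon$ is large and the values of $a/b$ are widely separated, the slope alternates between $0$ and $1$ through $2r$ crossovers. In the limit of large separation, each crossover keeps $f'$ farther than $\delta$ from the integers on an interval of $u$ of length $2\log[(1-\delta)/\delta]$.

We show next that every network behaves in this way, with integer slopes separated by crossovers of bounded total length.

## III. General argument

Consider a Markov jump process on a finite set. A channel $e$ joins two states $x,x'$, parallel channels are allowed, and the rates are

$$
k_e(x,x')=a_e(I)\,e^{s_e(x,x')/2},\qquad s_e(x,x')=-s_e(x',x).\tag{7}
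$$

The entropy fluxes $s_e$ are arbitrary and do not depend on $I$. A channel is *basal* if its reactivity $a_e(I)$ is a positive constant, and *stimulated* if $a_e(I)=b_eI$ with $b_e>0$. A reactivity $a+bI$ is thus represented by two parallel channels.

There are $r\ge1$ stimulated channels, and the basal channels connect all states. We write $p_I$ for the stationary law of this network.

### A. Induced force

Choose any two distinct states $\alpha,\beta$ and attach the output channel (4). Define the induced force by $f=\log[p_I(\alpha)/p_I(\beta)]$. The energy $E$ may be infinite outside an interval, and we assume that $Z$ is finite for all real arguments.

**Result 1.** *For every network (7) and every $I>0$, the unique stationary law is (5). Where $f'\neq0$, the Weber fraction $w:=\sqrt{\operatorname{Var}n}\,/\,|d\langle n\rangle/du|$ satisfies*

$$
\frac{d\langle n\rangle}{du}=f'\operatorname{Var}n,\qquad \frac1{w^2}=f'\,\frac{d\langle n\rangle}{du}.\tag{8}
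$$

The verification of (5) in Section II A used only that the network preserves $p_I$, so it applies unchanged. The joint process is irreducible with bounded rates, which gives uniqueness. Differentiating (5) gives (8).

Here $w$ is the relative increment of $I$ that moves the mean by one standard deviation, to first order. No separation of time scales is involved. Note that $1/w^2$ is also the Fisher information of $n$ about $\log I$.

### B. The logarithm

For a self-avoiding path $\gamma$ from $\beta$ to $\alpha$ in the network, let $s(\gamma)$ be the sum of the entropy fluxes along it. Put

$$
\Delta=\max_\gamma s(\gamma)-\min_\gamma s(\gamma),\qquad G=f|_{I\to\infty}-f|_{I\to0}.
$$

Thus $\Delta$ measures the driving and $G$ is the total response. Fix a tolerance $0<\delta<1/2$ and let

$$
d=\operatorname{arcosh}(1+1/\delta)\le\log(2+2/\delta).
$$

**Result 2.** *For every network (7), one can remove at most $2r$ intervals of length $2d$ from the $u$-axis so that the following holds for the remaining intervals, called windows.*

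*(i) In each window there are an integer $m$ with $|m|\le r$ and a constant $c$ such that*

$$
|f-m\log I-c|\le\delta,\qquad |f'-m|\le\delta .\tag{9}
$$

*(ii) The two unbounded windows have $m=0$. The bounded ones, with lengths $L_i$ and slopes $m_i$, satisfy*

$$
\Big|\sum_i m_iL_i-G\Big|\le4r^2d,\qquad |m_i|L_i\le\Delta+2\delta .\tag{10}
$$

*(iii) Suppose that some path from $\beta$ to $\alpha$ uses only stimulated channels, and that every such path carries at least $\varepsilon$ more entropy flux than every purely basal path. Then $G\ge\varepsilon$, whatever the reactivities.*

We start from the matrix-tree theorem [14]. It states that $p_I(x)$ is proportional to $\sum_{\mathcal T}W_x(\mathcal T)$, where $\mathcal T$ runs over spanning trees and $W_x(\mathcal T)$ is the product of the rates along $\mathcal T$ directed toward $x$. Hence

$$
e^f=\frac{P(I)}{Q(I)},\qquad P=\sum_{\mathcal T}W_\alpha(\mathcal T)=\sum_{k=0}^rP_kI^k,\qquad Q=\sum_{\mathcal T}W_\beta(\mathcal T)=\sum_{k=0}^rQ_kI^k .
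$$

The coefficients are nonnegative, and $k$ counts the stimulated channels in a tree. The same powers occur in $P$ and $Q$, including $k=0$.

Moving the root from $\beta$ to $\alpha$ reverses only the path $\gamma_{\mathcal T}$ that joins them in the tree. So

$$
W_\alpha(\mathcal T)=e^{s(\gamma_{\mathcal T})}\,W_\beta(\mathcal T).
$$

It follows that $e^f$ is a weighted average of the numbers $e^{s(\gamma)}$, and $f$ varies by at most $\Delta$. This is the heat bound of [15].

As $I\to0$, only basal trees contribute to the average. As $I\to\infty$, only trees with the largest possible number of stimulated channels contribute. Such a tree spans every connected component of the stimulated subgraph. Under the hypothesis of (iii), its path $\gamma_{\mathcal T}$ is therefore purely stimulated, which proves (iii).

For (i), define

$$
\varphi_P(u)=\max_{k:\,P_k>0}(\log P_k+ku),
$$

and define $\varphi_Q$ likewise. Each is piecewise linear with at most $r$ corners. Remove the open interval of radius $d$ around every corner of either function.

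At a remaining point $u$, a single index $k_P$ attains the maximum throughout $[u-d,u+d]$. Comparing terms at the two endpoints gives

$$
P_ke^{ku}\le e^{-d|k-k_P|}\,P_{k_P}e^{k_Pu}\qquad\text{for all }k .
$$

Summing the geometric series on both sides of $k_P$, we get

$$
0\le\log P-\varphi_P\le\log\coth\frac d2=\tfrac12\log(1+2\delta)\le\delta .
$$

The derivative $d\log P/du$ is the mean of $k$ under the weights $P_ke^{ku}$. Terms above and below $k_P$ shift this mean in opposite directions, so

$$
\Big|\frac{d\log P}{du}-k_P\Big|\le\sum_{j\ge1}je^{-dj}=\frac1{2(\cosh d-1)}=\frac\delta2 .
$$

The same estimates hold for $Q$. Subtracting them gives (9) with $m=k_P-k_Q$.

For (ii), the function $\varphi=\varphi_P-\varphi_Q$ is constant near $u=\pm\infty$, where it equals the limits of $f$. Thus $\int\varphi'\,du=G$. The windows contribute $\sum_im_iL_i$ to this integral. The removed set has length at most $4rd$, and $|\varphi'|\le r$ there. This gives the first bound in (10). The second follows from (9), since $f$ varies by at most $\Delta$. The proof is complete.

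For the Hookean spring, (6), (8) and (9) now give the two laws. In every window with $m\ne0$,

$$
|I_p-m\log I-c|\le\delta+13\eta,\qquad w=\frac{\sqrt\kappa}{|m|}\,\big[1+O(\delta+\eta/\kappa)\big].\tag{11}
$$

There are at most $2r-1$ bounded windows. If $G>4r^2d$, one of them therefore has $m\ge1$ and

$$
mL\ge\frac{G-4r^2d}{2r-1}.
$$

At fixed $r$, a network with a large total response must obey Fechner's law over a range exponential in that response. Under detailed balance $\Delta=0$, and there is no response at all.

The chains of Section II B show that the bounds are sharp. Separated bits attain the excluded length $4rd$ to leading order as $\delta\downarrow0$. Identical bits have $\Delta=r\varepsilon$ and a window with $m=r$, and they attain $|m|L\le\Delta+2\delta$ up to a term independent of $\varepsilon$.

We add three consequences.

- The coding hypothesis of [7] can be realized exactly. If an affine function of $n$ sets the escape rate of a downstream biased walker, as in the passive model there, its mean excess reactivity is affine in $\langle n\rangle$ and so is logarithmic in $I$.
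- For any energy $E$, the second identity in (8) makes Weber's and Fechner's laws equivalent inside a window with $m\neq0$, up to the tolerance $\delta$.
- Stevens' law arises from a different readout. With $E(n)=\log n!$ on $n\ge0$, the law of $n$ is Poisson. Then $\langle n\rangle=e^f\propto I^m$ and $w\propto I^{-m/2}$, to the same tolerance.

### C. The current

To obtain a current, attach the other end of the spring to an overdamped rotor with unwound angle $\theta$ and mobility $\mu$. The energy in (4) becomes $\kappa(n-\theta)^2/2$, and

$$
d\theta_t=\mu\kappa\,(n_t-\theta_t)\,dt+\sqrt{2\mu}\,dB_t ,\tag{12}
$$

where $B_t$ is a standard Brownian motion. The coupling is reciprocal and the rotor is at the bath temperature.

Put $Y=n-\theta-f/\kappa$ and $q(y)=\sqrt{\kappa/2\pi}\,e^{-\kappa y^2/2}$. We start $(x,Y)$ from $\nu=p_I(x)\,q(y)\,dy$. As shown below, this is the stationary law when a counterforce stalls the rotor.

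**Result 3.** *For every network (7), every $\tau>0$ and $t=\tau/\mu$,*

$$
\Big\langle\,\big|\theta_t-\theta_0-\tau f-\sqrt{2\mu}\,B_t\big|\,\Big\rangle\le13\,\eta\,\tau+C\sqrt\mu .\tag{13}
$$

*The constant $C$ is independent of $\mu$ and is bounded for $I$ in compact subsets of $(0,\infty)$.*

The variable $\sqrt{2\mu}\,B_t$ is Gaussian with variance $2\tau$ for every $I$. Up to the error in (13), a slow rotor therefore turns with velocity $\mu(m\log I+c)$ in each window. Its Weber fraction is $\sqrt{2/\tau}/|m|$.

For the proof, let $\rho=-(\log\vartheta)'$ and $g(y)=\kappa y-\rho(y)$. Integrating (12) gives

$$
\theta_t-\theta_0-\tau f-\sqrt{2\mu}\,B_t=\mu\int_0^t\rho(Y_s)\,ds+R,\qquad R=\mu\int_0^tg(Y_s)\,ds .
$$

The first term is at most $13\eta\tau$ in absolute value. We bound $R$ by a resolvent estimate of Kipnis–Varadhan type [16].

Consider first the *stalled* process, in which a force $-f$ is added on the rotor. Between jumps, $Y$ is then an Ornstein–Uhlenbeck process with invariant density $q$. The network preserves $p_I$. The output channel is in balance under $\nu$, with flux

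$$
j(y)=p_I(\alpha)\,q(y)\,k_+=p_I(\beta)\,q(y+1)\,k_- .
$$

Hence $\nu$ is invariant. Since $k_++k_-=\xi$, we also have

$$
\frac{\xi}{j(y)}=\frac1{p_I(\alpha)\,q(y)}+\frac1{p_I(\beta)\,q(y+1)} .\tag{14}
$$

Let $\mathcal L$ be the stalled generator and $\mathcal D(h)=-\langle h,\mathcal Lh\rangle_\nu$. Dropping the nonnegative diffusive part gives

$$
\mathcal D(h)\ge\int q(y)\,\mathcal D_{\rm net}\big(h(\cdot,y)\big)\,dy+\int j(y)\,[h(\beta,y+1)-h(\alpha,y)]^2\,dy ,\tag{15}
$$

where $\mathcal D_{\rm net}$ is the Dirichlet form of the network.

By Poisson summation, $\sum_{i\in\mathbb Z}q(y+i)=\vartheta(y)$. The definition of $\rho$ then gives $\sum_i(qg)(y+i)=0$. We can thus define

$$
\Phi(y)=\sum_{i\ge1}(qg)(y+i)=-\sum_{i\le0}(qg)(y+i),
$$

which satisfies $qg(y)=\Phi(y-1)-\Phi(y)$. Using the first series for $y\ge-1/2$ and the second otherwise, we find

$$
|\Phi(y)|\le C_\kappa(1+|y|)\min\{q(y),q(y+1)\}.\tag{16}
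$$

Write $\bar h(y)=\sum_xp_I(x)h(x,y)$. Then

$$
\langle g,h\rangle_\nu=\int\Phi(y)\,[\bar h(y+1)-\bar h(y)]\,dy .
$$

Split the bracket into the three differences

$$
\bar h(y+1)-h(\beta,y+1),\qquad h(\beta,y+1)-h(\alpha,y),\qquad h(\alpha,y)-\bar h(y).
$$

The network is finite and irreducible, so the squares of the first and third are bounded by a constant times $\mathcal D_{\rm net}$ at $y+1$ and at $y$. The second appears in (15). By (14) and (16), the functions $\Phi^2/q(y)$, $\Phi^2/q(y+1)$ and $\Phi^2/j$ are integrable. The Cauchy–Schwarz inequality gives

$$
|\langle g,h\rangle_\nu|\le C_1\sqrt{\mathcal D(h)},
$$

with $C_1$ independent of $\mu$ and locally bounded in $I$.

Now let $h$ solve $h/t-\mathcal Lh=g$ in $L^2(\nu)$. Pairing with $h$ gives $\|h\|^2/t+\mathcal D(h)\le C_1\sqrt{\mathcal D(h)}$. Hence $\mathcal D(h)\le C_1^2$ and $\|h\|\le C_1\sqrt t/2$. With $h_s=h(x_s,Y_s)$, Dynkin's formula reads

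$$
\int_0^tg(Y_s)\,ds=\frac1t\int_0^th_s\,ds+h_0-h_t+M_t ,
$$

where the martingale $M_t$ has variance $2t\,\mathcal D(h)$. The $L^2$ norm of the right-hand side is at most $(3/2+\sqrt2)\,C_1\sqrt t$. So $\|R\|_2\le3C_1\sqrt{\mu\tau}$ for the stalled process.

Finally, the true process differs from the stalled one by the constant drift $\mu f$ in $\theta$. By Girsanov's theorem, the density of its path law has second moment $e^{f^2\tau/2}$ under the stalled law. Thus

$$
\langle|R|\rangle\le3C_1e^{f^2\tau/4}\sqrt{\mu\tau},
$$

which proves (13).

### D. Optimality

We now ask whether any other design produces a logarithm more economically. In this subsection (7) describes the *entire* system, including any readout, and $r$ counts all its stimulated channels. Let $\Psi(I)$ be the stationary mean of a state function or of a current, with weights that do not depend on $I$. This includes the direct flux readout of [7] when the coupling is linear.

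**Result 4.** *If $|d\Psi/du-K|\le\delta|K|$ with $K\ne0$ on an interval of $u$ of length $L$, then*

$$
\delta\ \ge\ \operatorname{sech}^2\frac{\pi^2(r+1)}{L},\qquad\text{and hence}\qquad r+1\ \ge\ \frac{L}{2\pi^2}\log\frac1\delta .\tag{17}
$$

*Conversely, the bit of Section II A with a finitely extensible Hookean spring reaches accuracy $\delta$ with*

$$
r\le(1+o(1))\,\frac{L+14}{2\pi^2}\log\frac1\delta\qquad(\delta\downarrow0),\tag{18}
$$

*uniformly in $L$. The least possible $r$ is thus asymptotic to $L\log(1/\delta)/2\pi^2$ as $L\to\infty$ and $\delta\to0$.*

The exponential rate in (17) is the classical one for rational approximation of the logarithm [17]. We give a direct proof that holds for all $r$ and $L$.

First, $\Psi=A_1/A_2$ with polynomials of degree at most $r$ and $A_2>0$. For a state function this is the matrix-tree theorem. For the current through a channel $e$ joining $x$ and $x'$, the numerator is

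$$
a_e(I)\sum_{\mathcal T}\big[W_x(\mathcal T)\,e^{s_e(x,x')/2}-W_{x'}(\mathcal T)\,e^{-s_e(x,x')/2}\big].
$$

Trees containing $e$ cancel in this sum, so each reactivity appears at most once and the degree is at most $r$.

Rescale $I$ so that the interval is $[0,L]$, and consider the Loewner kernel

$$
\Lambda(u,u')=\frac{\Psi(e^u)-\Psi(e^{u'})}{2K\sinh\frac{u-u'}2}.
$$

Up to a factor depending only on $u$ and one depending only on $u'$, it equals

$$
\frac{A_1(I)A_2(I')-A_1(I')A_2(I)}{I-I'} .
$$

This is a polynomial of degree less than $r$ in $I$. As an integral operator on $[0,L]$, $\Lambda$ therefore has rank at most $r$.

Integrating the hypothesis from $u'$ to $u$ gives

$$
|\Lambda(u,u')-\Gamma(u-u')|\le\delta\,\Gamma(u-u'),\qquad \Gamma(z)=\frac{z}{2\sinh(z/2)} .
$$

The Fourier transform of $\Gamma$ is $\hat\Gamma(\omega)=\pi^2\operatorname{sech}^2\pi\omega$.

The span of $\sin(i\pi u/L)$, $1\le i\le r+1$, contains a real function $\psi$ of unit $L^2$ norm with $\Lambda\psi=0$. Extend it by zero to the line. Then $\|\psi'\|\le\pi(r+1)/L$, and

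$$
\langle\psi,\Gamma\psi\rangle=\langle\psi,(\Gamma-\Lambda)\psi\rangle\le\delta\,\langle|\psi|,\Gamma|\psi|\rangle\le\delta\pi^2 .
$$

On the other hand,

$$
\operatorname{sech}^2\pi\omega=\prod_{i\ge1}\Big(1+\frac{4\omega^2}{(2i-1)^2}\Big)^{-2}
$$

is a decreasing and log-convex function of $\omega^2$. Jensen's inequality gives

$$
\langle\psi,\Gamma\psi\rangle=\int\hat\Gamma(\omega)\,|\hat\psi(\omega)|^2\frac{d\omega}{2\pi}\ \ge\ \pi^2\operatorname{sech}^2\big(\pi\|\psi'\|\big).
$$

Together these prove the first inequality in (17). The second follows from $\operatorname{sech}z\ge e^{-z}$ for $z\ge0$.

For the converse, choose $\varepsilon$ in (3) so large that $1-f'\le\delta/2$ for $|v|\le L/2$. In that range $|f|\le L/2$. Restrict the spring to $|n|\le(L/2+7)/\kappa$. Each level carries one copy of the stimulated channel, so $r\le(L+14)/\kappa+1$.

The discarded levels lie farther than $7/\kappa$ from the center $f/\kappa$ of the Gaussian (5). They change $\kappa\operatorname{Var}n$ by $O(\kappa^{-1}e^{-49/2\kappa})$, uniformly in $L$. This is $o(\eta)$ because $49/2>2\pi^2$. For small $\kappa$, (6) therefore gives

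$$
|\kappa\operatorname{Var}n-1|\le81\eta/\kappa .
$$

Choose $\kappa$ so that the right-hand side equals $\delta/2$. Then $2\pi^2/\kappa=(1+o(1))\log(1/\delta)$. By (8), $\Psi=\kappa\langle n\rangle$ has slope within $\delta$ of one, which proves (18).

A small network read out directly thus cannot give an accurate logarithm over a wide range. The spring supplies the required transitions by reusing one physical channel at each extension.

### E. Other displacements

The exact law (5) relies on a single output channel, but the quantization of the slope does not. Give every channel of (7) an integer step $\ell_e(x,x')=-\ell_e(x',x)$. Let a constant load $f$ multiply its rate by $e^{-f\ell_e(x,x')/2}$, and let $J(I,f)$ be the stationary rate of total displacement. Consider a continuous branch $f(u)$ of stall forces on an interval, along which $J=0$ and $\partial_fJ\ne0$.

**Result 5.** *There are a finite set $\mathcal M$ of rational numbers and a constant $C$, depending only on the graph and the steps, with the following property. For all rates and all $0<\delta\le1$, the set of $u$ where $f'(u)$ is farther than $\delta$ from $\mathcal M$ has length at most $C/\delta$.*

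Put $z=e^{f/2}$. By the matrix-tree theorem, $J$ is a positive function times a polynomial $H(I,z)=\sum H_{ij}I^iz^j$. Its degree is bounded by a number $N\ge1$ that depends only on the graph and the steps. It has at most $S=(N+1)^2$ terms.

At a zero of $H$, the two largest terms differ in modulus by a factor of at most $S$. This is the usual comparison of an amoeba with its tropical curve [18]. The graph of $f$ is therefore covered by at most $S^2$ strips

$$
|(i-i')u+(j-j')f/2+c|\le\log S .
$$

A strip with $j=j'$ confines $u$ to an interval of length at most $2\log S$. Every other strip is contained in one of the form $|f-mu-c'|\le2\log S$, with $m=-2(i-i')/(j-j')$. Let $\mathcal M$ consist of all such ratios with indices between $0$ and $N$.

By the implicit function theorem the branch is analytic, so it lies on one irreducible component of $H=0$. Along it, $f'=\lambda$ is equivalent to

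$$
I\,\partial_IH+\tfrac\lambda2\,z\,\partial_zH=0 .
$$

By Bézout's theorem, this either holds identically or has at most $N^2$ solutions on the branch. Taking $\lambda=m\pm\delta$, we see that the set where $|f'-m|>\delta$ consists of at most $2N^2+1$ intervals.

On each of these, $f-mu$ is monotone with speed above $\delta$. It stays in the corresponding strip for a length of at most $4\delta^{-1}\log S$. Summing over intervals and strips proves the result.

### F. Limitations

In place of logarithmic coding we assume a Hookean readout with a single output channel. For several output channels, Result 5 concerns only the stall force. We have not derived Weber's law in that case, and the noise may then depend on the stimulus.

Result 2 guarantees a Fechner window only when $|G|$ exceeds $4r^2d$. In a large network with modest driving, the crossovers can overlap and the slope need not be near an integer.

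Results 1, 2, 4 and 5 concern stationary states, so they do not describe transient adaptation. Result 3 requires a slow rotor, and its constant is not uniform over unbounded stimulus ranges. The optimality in Result 4 concerns the number of transitions, not the power dissipated. Finally, we do not claim that any particular sense organ uses this mechanism.

## IV. Conclusions

The logarithm need not be postulated in the statistical mechanics of perception. When a stimulus enters linearly in the reactivities of a driven network, the force induced on a spring is close to an integer multiple of $\log I$, up to a constant, apart from crossovers of bounded total length. The spring adds only its own thermal noise, so Weber's law holds together with Fechner's. The driving limits the dynamic range, and the stiffness fixes the Weber fraction for a given slope. Among finite Markov jump processes with linear coupling, this construction uses asymptotically the fewest stimulated transitions for a given range and accuracy.
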